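\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the spectral comparison of trace-class\\
data augmentation and sandwich algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khare and Hobert [\textit{Ann. Statist.} \textbf{39} (2011) 2585--2606]
proved that inserting an idempotent reversible step into a trace-class
data augmentation (DA) algorithm gives a positive, trace-class operator
whose ordered eigenvalues are no larger than those of the DA operator.
They also determined when the two spectra coincide and when the two norms
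coincide. All four assertions are derived here from one identity, which
expresses a single quadratic form on the augmentation space in two
orthonormal systems. Each assertion follows by substituting a suitable
vector. Beyond the singular value decomposition, which is needed to state
the theorem, the proof uses only Bessel's inequality and a dimension
count. A short proof of the companion theorem on group actions is also
given.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f_X$ be a probability density on $\X$ that cannot be sampled
directly, and suppose that it is a marginal of a density $f(x,y)$ on
$\X\times\Y$. Here $\X$ and $\Y$ carry countably generated
$\sigma$-algebras and $\sigma$-finite reference measures $\mu$ and $\nu$.
The data augmentation (DA) algorithm of Tanner and Wong (1987) moves from
$x$ to $x'$ by drawing $y$ from $f_{Y|X}(\cdot|x)$ and then $x'$ from
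$f_{X|Y}(\cdot|y)$. Its transition density is
\[
k(x'|x)=\int_\Y f_{X|Y}(x'|y)\,f_{Y|X}(y|x)\,\nu(dy).
\]
Building on Liu and Wu (1999) and Meng and van Dyk (1999), Hobert and
Marchev (2008) studied the effect of an extra move $y\to y'$ between the
two draws. If this move follows a Markov transition function $R(y,dy')$
that is reversible with respect to the other marginal, $f_Y$, then the
transition density becomes
\[
k^*(x'|x)=\int_\Y\int_\Y f_{X|Y}(x'|y')\,R(y,dy')\,f_{Y|X}(y|x)\,\nu(dy).
\]
Yu and Meng (2011) named this the sandwich algorithm. We write $K$, $K^*$
and $R$ for the Markov operators of $k$, $k^*$ and $R(y,dy')$, acting on
square integrable functions with mean zero. A star always refers to the
sandwich chain, and adjoints are marked with a dagger. The extra move is
usually idempotent, that is, $R^2=R$.

For such an $R$, Hobert and Marchev (2008) showed that
$\norm{K^*}\le\norm{K}$. Hobert, Roy and Robert (2011) compared all of the
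eigenvalues when $\Y$ is finite. Khare and Hobert (2011) extended the
comparison to trace-class $K$ and settled the cases of equality, both for
the whole spectrum and for the norm. Roy (2012) later studied the
comparison for compact $K$. (That paper is cited for its result; we have
not compared proofs with it.) For a survey, see Roy, Khare and Hobert
(2024).

The proof of Khare and Hobert has three separate parts. A computation of
$\tr(K^*)$ in an eigenbasis of $K$ gives the trace-class property and the
criterion for equal spectra. As in Hobert, Roy and Robert (2011), the
eigenvalue inequality comes from the positivity of $K-K^*$ together with
the Courant--Fischer--Weyl minmax theorem. The criterion for equal norms
is the longest part. It tracks an extremal function through the three
factors of $K^*$, and reaches a contradiction in each of two cases.

In this paper the three parts are replaced by one identity. We work on
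$\Y$ instead of $\X$, and view the sandwich step as \emph{restricting} a
conditional expectation operator to the functions fixed by $R$. An
operator and its restriction agree on the smaller domain, so their
singular value decompositions give two formulas for the same quadratic
form. This is equation \eqref{eq:key} below, and each assertion of the
theorem is a substitution into it. We do not use the operator inequality
$K^*\le K$, the minmax theorem, the independence of the trace from the
basis, or any division into cases.

The ingredients are not new. That $K^*$ is itself a DA operator is due to
Hobert and Marchev (2008, Proposition~1), and our factorization of $K^*$
is a Hilbert space form of their observation. The decomposition of $f$
comes from Buja (1990), and the factorization of $K$ was used by Diaconis,
Khare and Saloff-Coste (2008). Our dimension count is the classical one
behind Cauchy interlacing and the minmax theorem, and summing squared
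inner products between two orthonormal systems is the device of Schur's
majorization theorem; see Horn and Johnson (2013, Chapter~4). On finite
spaces the eigenvalue inequality is also known as a data processing
inequality [Calmon et al.\ (2013)]. The contribution here is to obtain the
whole theorem, with both equality criteria, from a single identity.

Section~\ref{sec:review} states the operator theory that we need. The main
theorem is proved in Section~\ref{sec:compare}, and Section~\ref{sec:group}
treats sandwich steps that come from a group action.

\section{Brief review of the singular value decomposition}
\label{sec:review}

We use the following classical theorem of Schmidt (1907); see Reed and
Simon (1980, Sections VI.5 and VI.6). Let $A\colon H\to H'$ be a compact
operator between real Hilbert spaces. Then there are positive numbers
$\beta_1\ge\beta_2\ge\cdots$ and orthonormal sequences $\{h_i\}\subset H$
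and $\{g_i\}\subset H'$ such that
\begin{equation}\label{eq:schmidt}
Ah=\sum_i\beta_i\ip{h}{h_i}g_i,\qquad
A^\dagger u=\sum_i\beta_i\ip{u}{g_i}h_i .
\end{equation}
The sequences may be empty, finite or infinite, and $\beta_i\to0$ in the
last case. An integral operator between $L^2$ spaces with a square
integrable kernel is compact. For such an operator
$\sum_i\beta_i^2<\infty$, and \eqref{eq:schmidt} is equivalent to the
$L^2$ expansion of the kernel as $\sum_i\beta_ig_i(x)h_i(y)$.

It is immediate from \eqref{eq:schmidt} that
\begin{equation}\label{eq:form}
AA^\dagger u=\sum_i\beta_i^2\ip{u}{g_i}g_i
\qquad\text{and}\qquad
\norm{Ah}^2=\sum_i\beta_i^2\ip{h}{h_i}^2 .
\end{equation}
Thus $AA^\dagger$ is positive and compact, and its positive eigenvalues,
counted with multiplicity, are the numbers $\beta_i^2$.

The \emph{ordered eigenvalues} of a positive compact operator are its
positive eigenvalues in decreasing order, followed by zeros if there are
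only finitely many. The first of them is the norm and their sum is the
trace. The operator is \emph{trace-class} if this sum is finite.

\section{Comparison of the DA and sandwich spectra}\label{sec:compare}

Let $L^2_0(f_X)$ and $L^2_0(f_Y)$ be the Hilbert spaces of square
integrable functions with mean zero under $f_X$ and $f_Y$. The conditional
expectations
\[
(P_Xh)(x)=\int_\Y h(y)f_{Y|X}(y|x)\,\nu(dy),\qquad
(P_Yu)(y)=\int_\X u(x)f_{X|Y}(x|y)\,\mu(dx)
\]
map these spaces into each other. By Fubini's theorem,
$P_Y=P_X^\dagger$, $K=P_XP_Y$ and $K^*=P_XRP_Y$.

The hypothesis of Khare and Hobert (2011) is
\begin{equation}\label{eq:cond}
\int_\X\int_\Y f_{X|Y}(x|y)\,f_{Y|X}(y|x)\,\nu(dy)\,\mu(dx)<\infty .
\end{equation}
It says that $\rho(x,y)=f(x,y)/[f_X(x)f_Y(y)]$ is square integrable with
respect to the product of the marginals. The integral operator with kernel
$\rho-1$ annihilates constants and equals $P_X$ on $L^2_0(f_Y)$. Hence
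$P_X$ is compact, and
\begin{equation}\label{eq:svd}
\frac{f(x,y)}{f_X(x)f_Y(y)}=1+\sum_{i\in N}\beta_i\,g_i(x)\,h_i(y),
\end{equation}
where $\beta_1\ge\beta_2\ge\cdots$ are positive, $N$ is their index set,
and $\{g_i\}$ and $\{h_i\}$ are orthonormal in $L^2_0(f_X)$ and
$L^2_0(f_Y)$. Fix any such expansion. (Khare and Hobert also list terms
with $\beta_i=0$, which play no role in their theorem.) Then
\eqref{eq:schmidt} and \eqref{eq:form} hold with $A=P_X$. In particular,
the ordered eigenvalues of $K$ are $\lambda_i=\beta_i^2$ for $i\in N$ and
$\lambda_i=0$ otherwise, and $\sum_i\lambda_i<\infty$. If $N$ is nonempty,
let $l$ be the number of indices $i$ with $\beta_i=\beta_1$. If $N$ is
empty, then $K=K^*=0$, and part~(4) below does not arise.

The following is Theorem~1 of Khare and Hobert (2011). Their assumptions
that $\norm{R}=1$ and that the chains are Harris ergodic are not needed.

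\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:cond} holds and that $R$ is idempotent.
\begin{enumerate}
\item[(1)] The operator $K^*$ is positive and trace-class.
\item[(2)] Its ordered eigenvalues satisfy $\lambda_i^*\le\lambda_i$ for
every $i$.
\item[(3)] Equality holds for every $i$ if and only if $Rh_i=h_i$ for all
$i\in N$.
\item[(4)] $\norm{K^*}<\norm{K}$ if and only if $R$ fixes no nonzero
element of $E=\operatorname{span}\{h_1,\dots,h_l\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $R$ is self-adjoint and idempotent, it is the orthogonal projection
onto $V=\{h\in L^2_0(f_Y):Rh=h\}$. Let $A$ be the restriction of $P_X$ to
$V$. Then $A$ is compact and $A^\dagger=RP_Y$, so $AA^\dagger=K^*$. By
Section~\ref{sec:review}, $K^*$ is positive and compact, and $A$ has
orthonormal singular functions $h_j^*\in V$, one for each $j$ with
$\lambda_j^*>0$. Computing $\norm{Av}^2=\norm{P_Xv}^2$ from
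\eqref{eq:form} in both ways gives
\begin{equation}\label{eq:key}
\boxed{\;\sum_j\lambda_j^*\ip{v}{h_j^*}^2
=\sum_{i\in N}\lambda_i\ip{v}{h_i}^2\qquad\text{for all }v\in V.\;}
\end{equation}
It remains to choose $v$.

\smallskip
\emph{Parts \textup{(1)} and \textup{(2)}.} If $\lambda_n^*>0$, then the
$n$-dimensional span of $h_1^*,\dots,h_n^*$ contains a unit vector $v$
orthogonal to every $h_i$ with $i<n$. For this $v$, the left side of
\eqref{eq:key} is at least $\lambda_n^*$ and the right side is at most
$\lambda_n$. This proves (2), and hence
$\sum_n\lambda_n^*\le\sum_n\lambda_n<\infty$.

\smallskip
\emph{Part \textup{(3)}.} Take $v=h_j^*$ and sum over $j$ to get
\[
\sum_j\lambda_j^*=\sum_{i\in N}\lambda_i\sum_j\ip{h_i}{h_j^*}^2 .
\]
By Bessel's inequality each inner sum is at most 1, and it equals 1 only
if $h_i$ lies in the closed span of the $h_j^*$, which is contained in
$V$. Equal spectra therefore force $h_i\in V$ for all $i\in N$.
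Conversely, if every $h_i$ is in $V$, then $RP_Y=P_Y$ by
\eqref{eq:schmidt}, so $K^*=K$.

\smallskip
\emph{Part \textup{(4)}.} For a unit vector $v$, the right side of
\eqref{eq:key} is at most $\lambda_1$, with equality exactly when
$v\in E$. If $\lambda_1^*=\lambda_1$, then $v=h_1^*$ gives equality, so
$h_1^*\in V\cap E$. Conversely, a unit vector in $V\cap E$ makes both
sides equal to $\lambda_1$, so $\lambda_1^*\ge\lambda_1$, and
$\lambda_1^*=\lambda_1$ by (2).
\end{proof}

\begin{remark}
Parts (2)--(4) remain true if $P_X$ is merely compact, with the $h_i$
taken from \eqref{eq:schmidt}. Among these parts, only the ``only if''
half of (3) used $\sum_i\lambda_i<\infty$. To do without it, put
$w_{ij}=\ip{h_i}{h_j^*}^2$ and fix $t>0$. Since
$\lambda_j^*=\sum_iw_{ij}\lambda_i$ and $\sum_iw_{ij}\le1$, we have
$(\lambda_j^*-t)_+\le\sum_iw_{ij}(\lambda_i-t)_+$. Therefore
\[
\sum_j(\lambda_j^*-t)_+\le\sum_i(\lambda_i-t)_+\sum_jw_{ij}.
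\]
Only finitely many $\lambda_i$ exceed $t$, so equal spectra force
$\sum_jw_{ij}=1$, and hence $h_i\in V$, whenever $\lambda_i>t$. Now let
$t\downarrow0$.
\end{remark}

\section{Sandwich steps built from a group action}\label{sec:group}

Now let $\X$, $\Y$ and $G$ be locally compact, separable metric spaces
with their Borel $\sigma$-algebras. Suppose that $G$ is a topological
group, with left-Haar measure $\omega_l$, that acts continuously on the
left of $\Y$. Suppose also that there is a continuous homomorphism
$\chi\colon G\to(0,\infty)$ such that
$\chi(g)\int\phi(gy)\,\nu(dy)=\int\phi(y)\,\nu(dy)$ for all $g\in G$ and
all integrable $\phi$. Assume that
\[
m(y)=\int_G f_Y(gy)\,\chi(g)\,\omega_l(dg)
\]
is positive everywhere and finite $\nu$-almost everywhere. For measurable
$C\subset\Y$, define
\[
R(y,C)=\frac1{m(y)}\int_G I_C(gy)\,f_Y(gy)\,\chi(g)\,\omega_l(dg),
\]
and on the null set where $m=\infty$ let $R(y,\cdot)$ be the distribution
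with density $f_Y$. Hobert and Marchev (2008, Section~4) show that $R$ is
reversible with respect to $f_Y$ and idempotent, so Theorem~\ref{thm:main}
applies.

The distribution $R(y,\cdot)$ depends only on the orbit of $y$:
\begin{equation}\label{eq:orbit}
R(ay,\cdot)=R(y,\cdot)\qquad\text{for all }a\in G,\ y\in\Y .
\end{equation}
Indeed, a right translate of $\omega_l$ is again a left-Haar measure, and
$\chi$ is multiplicative. Replacing $y$ by $ay$ therefore multiplies both
of the integrals above by the same positive constant, which cancels. (This
is the idea of Lemma~2 of Khare and Hobert. The constant need not be
computed.)

Call a measurable function $q\ge0$ a \emph{version} of $f_{X|Y}$ if
$q(x|y)f_Y(y)=f(x,y)$ for $\mu\times\nu$-almost all $(x,y)$. Call it
\emph{invariant} if
\begin{equation}\label{eq:inv}
q(x|gy)=q(x|y)\qquad\text{for all }g\in G,\ x\in\X,\ y\in\Y .
\end{equation}
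The next result is Theorem~2 of Khare and Hobert (2011), together with the
converse that they note.

\begin{theorem}\label{thm:group}
Suppose that \eqref{eq:cond} holds. If $f_{X|Y}$ has no invariant version,
then $\tr(K^*)<\tr(K)$, so $\lambda_i^*<\lambda_i$ for some $i$. If it has
one, then $K^*=K$.
\end{theorem}

\begin{proof}
By parts (2) and (3) of Theorem~\ref{thm:main} and \eqref{eq:schmidt},
the traces are equal if and only if $RP_Y=P_Y$, and in that case $K^*=K$.
Centered indicators span a dense subspace of $L^2_0(f_X)$, so $RP_Y=P_Y$
if and only if $R$ fixes each of the functions
\[
p_B(y)=\int_Bf_{X|Y}(x|y)\,\mu(dx),\qquad B\subset\X\text{ measurable}.
\]
If there is an invariant version, then each $p_B$ agrees almost everywhere
with a function that is constant on orbits, and $R$ fixes such functions.

Conversely, suppose that $R$ fixes every $p_B$, and set
\[
q(x|y)=\int_\Y f_{X|Y}(x|y')\,R(y,dy').
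\]
This function is invariant by \eqref{eq:orbit}. By Tonelli's theorem,
$\int_Bq(x|y)\,\mu(dx)=(Rp_B)(y)=p_B(y)$ for $f_Y\nu$-almost all $y$.
Hence $q(x|y)f_Y(y)$ and $f(x,y)$ give the same mass to every measurable
rectangle, so they agree almost everywhere. Resetting any infinite values
of $q$ to zero preserves \eqref{eq:inv}, and we have an invariant version.
\end{proof}

\begin{remark}
Khare and Hobert phrase their hypothesis as the failure of \eqref{eq:inv}
for $f_{X|Y}$ itself. This has to be read as a statement about versions,
because changing $f$ on a null set can destroy \eqref{eq:inv} without
changing $K$ or $K^*$. The two readings coincide when $f_Y>0$, $f_{X|Y}$
is jointly continuous, and $\mu$ and $\nu$ give positive mass to every
nonempty open set. To see this, note that each map $y\mapsto gy$ preserves
$\nu$-null sets. If there is an invariant version, then for each $g$ we
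have $f_{X|Y}(x|gy)=f_{X|Y}(x|y)$ almost everywhere, and hence everywhere
by continuity. These conditions hold in their median regression example.
\end{remark}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}%
\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item \textsc{Buja, A.} (1990). Remarks on functional canonical variates,
alternating least squares methods and ACE. \textit{Ann. Statist.}
\textbf{18} 1032--1069.

\item \textsc{Calmon, F. P., Varia, M., M\'edard, M., Christiansen, M. M.,
Duffy, K. R.} and \textsc{Tessaro, S.} (2013). Bounds on inference.
arXiv:1310.1512.

\item \textsc{Diaconis, P., Khare, K.} and \textsc{Saloff-Coste, L.}
(2008). Gibbs sampling, exponential families and orthogonal polynomials.
\textit{Statist. Sci.} \textbf{23} 151--178.

\item \textsc{Hobert, J. P.} and \textsc{Marchev, D.} (2008). A
theoretical comparison of the data augmentation, marginal augmentation and
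PX-DA algorithms. \textit{Ann. Statist.} \textbf{36} 532--554.

\item \textsc{Hobert, J. P., Roy, V.} and \textsc{Robert, C. P.} (2011).
Improving the convergence properties of the data augmentation algorithm
with an application to Bayesian mixture modeling. \textit{Statist. Sci.}
\textbf{26} 332--351.

\item \textsc{Horn, R. A.} and \textsc{Johnson, C. R.} (2013).
\textit{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, Cambridge.

\item \textsc{Khare, K.} and \textsc{Hobert, J. P.} (2011). A spectral
analytic comparison of trace-class data augmentation algorithms and their
sandwich variants. \textit{Ann. Statist.} \textbf{39} 2585--2606.

\item \textsc{Liu, J. S.} and \textsc{Wu, Y. N.} (1999). Parameter
expansion for data augmentation. \textit{J. Amer. Statist. Assoc.}
\textbf{94} 1264--1274.

\item \textsc{Meng, X.-L.} and \textsc{van Dyk, D. A.} (1999). Seeking
efficient data augmentation schemes via conditional and marginal
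augmentation. \textit{Biometrika} \textbf{86} 301--320.

\item \textsc{Reed, M.} and \textsc{Simon, B.} (1980). \textit{Methods of
Modern Mathematical Physics I: Functional Analysis}, revised ed. Academic
Press, New York.

\item \textsc{Roy, V.} (2012). Spectral analytic comparisons for data
augmentation. \textit{Statist. Probab. Lett.} \textbf{82} 103--108.

\item \textsc{Roy, V., Khare, K.} and \textsc{Hobert, J. P.} (2024). The
data augmentation algorithm. arXiv:2406.10464.

\item \textsc{Schmidt, E.} (1907). Zur Theorie der linearen und
nichtlinearen Integralgleichungen. I. \textit{Math. Ann.} \textbf{63}
433--476.

\item \textsc{Tanner, M. A.} and \textsc{Wong, W. H.} (1987). The
calculation of posterior distributions by data augmentation.
\textit{J. Amer. Statist. Assoc.} \textbf{82} 528--550.

\item \textsc{Yu, Y.} and \textsc{Meng, X.-L.} (2011). To center or not to
center: That is not the question---an ancillarity--sufficiency
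interweaving strategy (ASIS) for boosting MCMC efficiency.
\textit{J. Comput. Graph. Statist.} \textbf{20} 531--570.

\end{list}}

\end{document}
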